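\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Loc}{Locus}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
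\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\f}{\varphi}

\title[Fano $5$-folds with index two]{Classification of Fano $5$-folds with index two\\ and Picard number at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth Fano $5$-folds with index two and Picard number at least two that are neither ruled nor blow-ups along smooth surfaces. They fall into $33$ explicit types. The ruled ones and the blow-ups being known, this finishes the classification of Fano $n$-folds with index $n-3$ and Picard number at least two for $n\geq5$.
\end{abstract}

\maketitle

\section*{Introduction}
\subsection{}
Let $X$ be a complex Fano manifold of dimension $n$. Its \emph{index} is the largest integer dividing $K_X$ in $\Pic X$. The manifolds of index at least $n-2$ are known, by work of Kobayashi, Ochiai, Fujita, Iskovskikh, Mori, Mukai and others (see \cite{IP99}). For the next value $n-3$, Mori theory gives access to the case $\rho_X\geq2$. This case was settled for $n\geq6$ in the 1990s \cite{Wis90,Wis91,PSW92b,Wis93,BW96}.

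For $n=5$, Chierici and Occhetta determined the possible cones of curves \cite{CO06}, and two classes of manifolds have been classified. The first consists of the \emph{ruled} ones, that is, the projectivizations of vector bundles of rank two. They were treated by Novelli and Occhetta \cite{NO07} and by Kanemitsu \cite{Kan19}. The second consists of the blow-ups of smooth varieties along smooth centers \cite{CO08}. Here we classify all the others.

\subsection{}
Our result is the following.

\begin{theorem}[Fano $5$-folds with index two]\label{thm:main}
Let $X$ be a Fano $5$-fold with $-K_X=2L$ and $\rho_X\geq2$. Assume that $X$ is neither ruled nor the blow-up of a smooth $5$-fold along a smooth surface. Then $X$ is of one of the following types, and each type contains such an $X$.

\smallskip\noindent{\rm(A)} Complete intersections in products:
{\rm\small\[
\begin{array}{l|l|l|r||l|l|l|r}
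&\text{product}&\text{degrees}&L^5&&\text{product}&\text{degrees}&L^5\\\hline
\text{A1}&\bP^2\times\bP^4&(1,1)&160&\text{A7}&\bQ^3\times\bQ^3&(1,1)&80\\
\text{A2}&\bP^2\times\bP^4&(1,3)&35&\text{A8}&\bP^3\times\bP^4&(1,1),(1,2)&55\\
\text{A3}&\bP^2\times\bQ^4&(1,2)&50&\text{A9}&\bP^3\times\bQ^4&(1,1)^2&70\\
\text{A4}&\bP^2\times V_d&(1,1)&15d&\text{A10}&\bP^4\times\bP^4&(1,1)^3&70\\
\text{A5}&\bP^3\times\bP^3&(2,2)&40&\text{A11}&(\bP^2)^3&(1,1,1)&90\\
\text{A6}&\bP^3\times\bQ^3&(2,1)&60&\text{A12}&\bP^3\times(\bP^2)^2&(1,1,0),(1,0,1)&110
\end{array}
\]}
{\rm(B)} Double covers:
{\rm\small\[
\begin{array}{l|l|l|r||l|l|l|r}
&\text{base}&\text{branch}&L^5&&\text{base}&\text{branch}&L^5\\\hline
\text{B1}&\bP^2\times\bP^3&(2,4)&20&\text{B3}&\bP_{\bP^3}(T(-1))&2\xi+2H&40\\
\text{B2}&\bP^2\times\bQ^3&(2,2)&40&\text{B4}&\bP_{\bP^3}(\cO(1)\oplus\cO^2)&2\xi+2H&52
\end{array}
\]}
{\rm(C)} Divisors in projective bundles $\bP_Y(\sE)$:
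{\rm\small\[
\begin{array}{l|l|l|l|r}
&Y&\sE&\text{class}&L^5\\\hline
\text{C1}&\bP^3&\cO(2)\oplus\cO^3&2\xi&116\\
\text{C2}&\bP^3&\cO(1)^2\oplus\cO^2&2\xi&98\\
\text{C3}&\bP^3&(\Omega(2)\oplus\cO^2)/\cO&2\xi&80\\
\text{C4}&\bP^3&\cO(1)^3\oplus\cO&2\xi-H&129\\
\text{C5}&\bP^3&\cO^8/(\Omega^2(2)\oplus\cO(-1))&2\xi-H&95\\
\text{C6}&\bQ^3&\cO(1)\oplus\cO^3&2\xi&104\\
\text{C7}&\bQ^3&\sS\oplus\cO^2&2\xi&90\\
\text{C8}&\bP^4&\cO(1)\oplus\cO^2&\xi+2H&83\\
\text{C9}&\bP^4&\cO(2)\oplus\cO^2&\xi+H&179\\
\text{C10}&\bP^4&\cO(1)^2\oplus\cO&\xi+H&129\\
\text{C11}&\bQ^4&\cO(1)\oplus\cO^2&\xi+H&114
\end{array}
\]}
{\rm(D1)} A subvariety $\{Px=0,\ \Pf P=0,\ b=0\}$ of $\bP^4\times\bP^5$, where $x$ is a column of four linear forms on $\bP^4$, $P$ is a skew $4\times4$ matrix of linear forms on $\bP^5$, and $b$ is a form of bidegree $(1,1)$. Here $L^5=85$.

\smallskip\noindent{\rm(D2)} The zero locus of a section of $(\sS_+\oplus\sS_-)\boxtimes\cO(1)$ on $\bQ^4\times\bP^5$. Here $L^5=100$.

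\smallskip
The symbols have the following meaning:
\begin{itemize}
\item $V_d$ is a smooth del Pezzo $4$-fold of degree $d$, $1\leq d\leq5$.
\item $\xi$ is the tautological class and $H$ is the hyperplane class of the base.
\item $\sS$ and $\sS_\pm$ are the spinor bundles with $c_1=1$ on the smooth quadrics $\bQ^3$ and $\bQ^4$.
\end{itemize}
\end{theorem}

\begin{corollary}
A Fano $5$-fold with index two and Picard number at least two appears in Theorem~\ref{thm:main}, in the list of blow-ups of \cite{CO08}, or in the lists of ruled manifolds of \cite{NO07,Kan19}.
\end{corollary}

\begin{remark}[Relation to the earlier lists]
The lists of \cite{NO07,CO08,Kan19} are not used in the proof of Theorem~\ref{thm:main}. The theorem describes every $X$, not only the general member of a family. For instance, a general manifold of type C3 is one of the ruled manifolds of \cite{Kan19}, whereas some special ones are not ruled.
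\end{remark}

\subsection{}
We outline the proof. Most of it concerns the case $\rho_X=2$. After the preliminaries of Section~\ref{sect:pre}, we reduce in Section~\ref{sect:rough} to the situation where one contraction is a quadric bundle or a scroll, and the generators of the nef cone satisfy $H_1+H_2=aL$ for a positive integer $a$. The main difficulty is to prove that $a=1$. Once this is known, vanishing theorems determine the direct image of $H_2$ under the first contraction, and hence $X$.

For quadric bundles (Section~\ref{sect:quadric}) we obtain $a=1$ from Nagata's bound for sections of ruled surfaces. For scrolls (Sections~\ref{sect:a} and~\ref{sect:scroll}) the target may be singular. There we combine a Lefschetz argument modulo $p$ with two tools from Kanemitsu's treatment of the ruled case \cite[Sections~3 and~6]{Kan19}: Bogomolov's inequality for the direct image of $L$, and the comparison of minimal sections with the second ray, which goes back to \cite{PSW92b}. Section~\ref{sect:three} treats $\rho_X\geq3$, and Section~\ref{sect:exist} proves existence.

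\begin{setting}\label{set}
Until Section~\ref{sect:exist}, $X$ satisfies the assumptions of Theorem~\ref{thm:main}.
\begin{itemize}
\item A \emph{line} on $X$ is a rational curve of $L$-degree one.
\item A \emph{large fiber} of a contraction is an irreducible component of a fiber that has dimension at least three.
\item A \emph{scroll} is an elementary contraction onto a $4$-fold. The images of its large fibers are its \emph{bad points}. A scroll is \emph{special} if it has none.
\end{itemize}
\end{setting}

\begin{convention}
$\bP(\sE)$ parametrizes quotients of rank one. We often omit pull-backs from the notation. We write $H^i_*(\sF)=\bigoplus_tH^i(\sF(t))$.
\end{convention}

\section{Preliminaries: contractions and their targets}\label{sect:pre}

For the contraction of a ray of length $\ell$, the Ionescu--Wi\'sniewski inequality reads $\dim E+\dim F\geq4+\ell$. Here $E$ is a component of the exceptional locus and $F\subset E$ is a component of a fiber. On $X$ the length is even. Together with \cite[Theorem~4.1, Remarks~4.12 and~4.13]{AW93} and \cite[Theorem~B]{ABW93}, this gives the following statement, which is local on the target.

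\begin{theorem}[Contractions without large fibers]\label{thm:local}
Let $\f\colon X\to Y$ be an elementary contraction without large fibers. Then $Y$ is smooth, and $\f$ is one of the following:
\begin{enumerate}
\item the blow-up along a smooth surface;
\item a quadric bundle: $\f_*L$ is a bundle of rank $4$, and $X$ is a divisor of relative degree two in $\bP(\f_*L)$;
\item a special scroll: $X=\bP(\f_*L)$ is a $\bP^1$-bundle outside a smooth, possibly empty, curve $B\subset Y$, and near $B=\{f_1=f_2=f_3=0\}$ it is the divisor $\sum x_if_i=0$ in $Y\times\bP^2$.
\end{enumerate}
\end{theorem}

Thus, in Setting~\ref{set}, every elementary contraction has a fiber of dimension at least two, and every birational one has a large fiber. Moreover,
\begin{equation}\label{eq:div}
\text{every prime divisor contains a curve of each ray of fiber type.}
\end{equation}
Indeed, if the divisor is trivial on the ray, it is a union of fibers. Otherwise it meets a fiber of dimension at least two along a curve.

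\begin{theorem}[Cone of curves {\cite[Theorem~1.1]{CO06}}]\label{thm:cone}
$\NE(X)$ is simplicial. If $\rho_X=2$, the two rays are not both small. If $\rho_X\geq3$, then either at most one ray is birational, or $\rho_X=3$, two rays are divisorial and the third is of fiber type.
\end{theorem}

\begin{theorem}[{\cite{CMSB02,Miy04,DH17}}]\label{thm:PQ}
Let $Y$ be a Fano $n$-fold with $n\geq3$ and $\rho_Y=1$, and let $l_Y$ be the least anticanonical degree of a free rational curve. If $l_Y\geq n$, then $Y$ is $\bP^n$ or $\bQ^n$.
\end{theorem}

A family $V$ of lines (a component of the space of rational curves) is proper. We write $\Loc(V)_S$ for the union of the members that meet $S$.

\begin{lemma}[{\cite[Lemma~5.4]{ACO04}, \cite[Section~2]{CO06}}]\label{lem:locus}
Let $S$ be a subvariety meeting $\Loc(V)$, such that $[V]$ is not in the span of the curves of $S$. Then $\dim\Loc(V)_S\geq\dim S+1$. If $\Loc(V)$ is a divisor containing $S$, then $\dim\Loc(V)_S\geq\dim S+2$. The curves of $\Loc(V)_S$ lie in the span of $[V]$ and the curves of $S$. If $S$ lies in a fiber of a ray $R$, they lie in the cone generated by $[V]$ and $R$.
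\end{lemma}

\begin{lemma}[Targets]\label{lem:target}
Let $g\colon X\to Z$ be the contraction of a face spanned by rays of fiber type, with $\rho_Z=1$. Let $A$ be the ample generator of $\Pic Z$, $\delta$ its degree, and $h(t)=\chi(Z,tA)$.
\begin{enumerate}
\item Every prime divisor of $X$ that does not dominate $Z$ is a pull-back. The variety $Z$ is locally factorial, canonical and Fano, say $-K_Z=rA$. We have $h(-r-t)=\pm h(t)$, and $r\geq3$ if and only if $h(-1)=h(-2)=0$.
\item Let $r\geq3$. If $\dim Z=3$, then $Z$ is $\bP^3$ or $\bQ^3$. If $g$ is a scroll, then $Z$ is $\bP^4$, a possibly singular quadric, or a del Pezzo variety with $\delta\leq5$.
\item Let $l$ be a line in a ray of fiber type outside the face, and $a=A\cdot l$. Then $h(-1/a)=0$. In the cases of {\rm(2)} this forces $a=1$. If $\dim Z=2$, it forces $Z=\bP^2$ and $a=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a divisor is trivial on the face, so it is the pull-back of a Cartier divisor. Hence $Z$ is locally factorial. It has rational singularities and is uniruled, so it is canonical and Fano. The rest follows from duality and Kodaira vanishing.

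(2) Apply the Kobayashi--Ochiai theorem in the form of \cite{Fuj90}, noting that a factorial quadric $3$-fold is smooth. By (1) a scroll has finitely many bad points, so its target has isolated singularities. If $Z$ is del Pezzo with $\delta\geq3$, then $A$ is very ample \cite{Fuj90}. A general member of $|A|$ is then a smooth del Pezzo $3$-fold with Picard group $\bZ A$ \cite{RS06}, so $\delta\leq5$.

(3) Let $\f$ be the contraction of $l$. Since $-L=K_X+L$, we have $R\f_*\cO(-L)=0$. So the polynomial $\chi(X,\cdot)$ vanishes at $-L+D$ for every rational class $D$ with $D\cdot l=0$, and in particular at $-A/a$. For $\bP^3$, $\bP^4$ and quadrics, $h$ has no root in $(-1,0)$. For a del Pezzo $4$-fold, $24h(t)=(t+1)(t+2)(\delta t^2+3\delta t+12)$, and $a\geq2$ would give $\delta=12a^2/(3a-1)>5$. For a surface we get $\delta(ar-1)=2a^2$, so $ar\in\{2,3\}$ and $K_Z^2\in\{8,9\}$. The quadric cone is not factorial, so $Z=\bP^2$ and $a=1$.
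\end{proof}

\section{Rough description of the two contractions}\label{sect:rough}

In Sections~\ref{sect:rough}--\ref{sect:scroll} we assume $\rho_X=2$. Let $\f\colon X\to Y_1=Y$ and $\psi\colon X\to Y_2$ be the contractions of the rays $R_1$ and $R_2$, and let $H_i$ be the ample generator of $\Pic Y_i$. If $R_i$ is of fiber type, $r_i$, $\delta_i$, $h_i$ are the invariants of Lemma~\ref{lem:target}. We also write $H$, $r$, $\delta$ for $H_1$, $r_1$, $\delta_1$.

A divisor contracted to a point by one contraction would be positive on the other ray, so it would contain a curve of that ray. Hence large fibers have dimension three. Two $3$-folds in $X$ that meet share a curve, so a large fiber of $\f$ and a large fiber of $\psi$ are disjoint.

\begin{lemma}\label{lem:both}
Assume that both contractions have large fibers, and let $F_1$ be one of $\f$. Then $\psi$ is small or a scroll. In the latter case $\psi(F_1)$ contains no bad point of $\psi$.
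\end{lemma}
\begin{proof}
Suppose that $\psi$ is not small. Then there is a subvariety $\Lambda$ of dimension at least four swept out by $R_2$-lines meeting $F_1$. Indeed, if $\psi$ is of fiber type, then $\dim Y_2\geq3$, so $R_2$-lines cover $X$, and we choose $\Lambda\supset F_1$. If $\psi$ contracts a divisor $D$, then $D\cdot R_1>0$, so $D\cap F_1$ has dimension at least two. Thus $\psi(D)$ is a surface, the general fiber of $\psi|_D$ is a plane meeting $F_1$, and we take $\Lambda=D$.

Suppose that $\Lambda$ meets a large fiber $F$ of $\psi$. It does so along a surface at least. As $F_1$ meets each $\psi$-fiber in a finite set, this surface lies in a component $W$ of the union of the $R_2$-lines through one point $x\in F_1$. Since $x\in W\setminus F$, we get $\dim W=3$. So $W$ is a large fiber meeting $F_1$, which is impossible.

Hence $\Lambda$ misses all large fibers of $\psi$. Therefore $\psi$ is of fiber type and $\Lambda$ is the preimage of a divisor, namely $\psi(F_1)$.
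\end{proof}

By this lemma and Theorem~\ref{thm:cone}, at least one contraction is of fiber type.

\begin{proposition}
If $\dim Y_2=2$, then $X$ is of type {\rm A1--A4, B1} or {\rm B2}.
\end{proposition}
\begin{proof}
The fibers of $\f$ map finitely to $Y_2$, so $\f$ is a special scroll or a quadric bundle. By Lemma~\ref{lem:target}, $Y_2=\bP^2$ and $H_2$ restricts to $\cO(1)$ on the fibers of $\f$. So $X\to Y\times\bP^2$ is either an embedding as a divisor of degree $(j,1)$ or a double cover branched in degree $(2j,2)$. In both cases $j\geq1$ and $-K_X=(r-j)H_1+2H_2$. Since $H_1,H_2$ is a basis of $\Pic X$, the integer $r-j$ is positive and even. This leaves the listed types.
\end{proof}

From now on we assume $\dim Y_i\geq3$. By the Ionescu--Wi\'sniewski inequality, each $R_i$ contains a line $l_i$. Both $L,H_1$ and $L,H_2$ are bases of $\Pic X$, so
\[
H_1+H_2=aL,\qquad a=H_1\cdot l_2=H_2\cdot l_1 .
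\]
Put $d_j=H_1^{5-j}H_2^j$. This sequence is log-concave, and $d_j>0$ exactly for $5-\dim Y_1\leq j\leq\dim Y_2$. If $\dim Y_2=3$, then $d_3=2a^2\delta_2$. If both rays are of fiber type, Lemma~\ref{lem:target} and Serre duality on $X$ give
\begin{equation}\label{eq:roots}
h_1(-1/a)=h_2(-1/a)=0,\qquad h_1(-2/a)+h_2(-2/a)=0 .
\end{equation}

By Lemma~\ref{lem:both}, if one contraction maps onto a $3$-fold and has a large fiber, the other has no large fiber. So we may assume that \emph{$\f$ is a quadric bundle or a scroll}. Two lemmas serve in both cases.

\begin{lemma}[Bisecant lines]\label{lem:bisec}
Let $F$ be a large fiber of $\psi$. In an irreducible family of $R_1$-lines, each meeting $F$ in two distinct points, all members have the same image under $\psi$.
\end{lemma}
\begin{proof}
After base change, a one-parameter subfamily gives a geometrically ruled surface with two distinct sections contracted by $\psi$. They cannot both have negative square, so the image of the surface is a curve.
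\end{proof}

\begin{lemma}[Interior lines]\label{lem:interior}
Let $V$ be a family of lines whose class is interior to $\NE(X)$. Then $\Loc(V)\neq X$, and $\Loc(V)$ meets no large fiber of $\psi$. If $\Loc(V)$ is a divisor, it contains no surface contracted by $\psi$ to a point.
\end{lemma}
\begin{proof}
If $S$ were such a fiber or surface, Lemma~\ref{lem:locus} would give a subset $\Loc(V)_S$ of dimension at least four without $R_1$-curves, against \eqref{eq:div}. If $\Loc(V)=X$, then $\psi$ has no large fiber. So both rays are of fiber type, and effective divisors are nef. But the quotient of $X$ by $V$-chains is not a point, and it provides a nonzero effective divisor trivial on $V$.
\end{proof}

\section{Case: $\f$ is a quadric bundle}\label{sect:quadric}

Let $\sE_0=\f_*L$, with tautological class $\xi_0$, and write $X\in|2\xi_0-kH|$. By adjunction $c_1(\sE_0)=r+k$, so the discriminant has degree $2(r-k)$. Since $\f$ is elementary, monodromy exchanges the two rulings of a general fiber. As $Y$ is simply connected, the discriminant is nonempty, that is, $k<r$.

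Let $C$ be a general member of a family of free rational curves on $Y$. The pull-back $X_C\to\bP^1$ has smooth total space. The lines in its fibers form a $\bP^1$-bundle $M_C$ over the discriminant double cover, a smooth curve of some genus $g$. Sections $\Gamma$ of $X_C$ correspond to sections $\sigma$ of $M_C$, where $\sigma$ consists of the lines meeting $\Gamma$ (see \cite{HT12}). The normal bundle of $\Gamma$ is the direct image of that of $\sigma$. Comparing Euler characteristics gives
\begin{equation}\label{eq:sigma}
\sigma^2+1-g=2L\cdot\Gamma+K_Y\cdot C+2 .
\end{equation}
By Nagata's theorem \cite{Nag70}, every ruled surface of genus $g$ has a section with $\sigma^2\leq g$. Since $L\cdot\Gamma\geq1$, we get $-K_Y\cdot C\geq3$. By Theorem~\ref{thm:PQ}, \emph{$Y$ is $\bP^3$ or $\bQ^3$}.

\begin{proposition}
We have $a=1$.
\end{proposition}
\begin{proof}
Suppose $a\geq2$. By Lemma~\ref{lem:target}, $\psi$ is birational, so it has a large fiber $F$. This is finite over $Y$, of degree $a^3(L^3\cdot F)/\delta$. Lines of $H_1$-degree one are interior, so they miss $F$.

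Let $x\in F$ be general, and let $C$ be a general line of $Y$ through $\f(x)$. Two $R_1$-lines pass through $x$. Perform elementary transformations of $M_C$ at the two corresponding points. If a section $\Gamma$ has $L$-degree $b$ and meets $j$ of these two lines, then \eqref{eq:sigma} shows that the transform $\sigma'$ of $\sigma$ satisfies
\[
\sigma'^2+1-g=2(b-j)+4-r .
\]
By Nagata's theorem there is a section with $b\leq j$. The case $(b,j)=(1,2)$ would give an interior line through $x$. So $b=j$, and $\sigma'$ moves in dimension at least $4-r$. The line $C$ depends on $r-2$ parameters. We obtain a two-dimensional family with $b=j=2$ or with $b=j=1$.

\emph{Case $b=j=2$.} These conics pass through $x$ and sweep out a set of dimension at least three. Its closure meets $F$ along a curve. So there is a complete one-parameter family of conics with two sections $\sigma_1,\sigma_2$, where $\sigma_1$ maps to $x$ and $\sigma_2$ maps onto a curve of $F$. A degenerate conic is the union of an $R_1$-line and an interior line, and the latter meets neither section. Hence $\sigma_1-\sigma_2$ is numerically a multiple of the fiber. As $H_2$ vanishes on both sections, $\sigma_1\equiv\sigma_2$. This contradicts $L\cdot\sigma_1=0<L\cdot\sigma_2$.

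\emph{Case $b=j=1$.} We have a complete two-dimensional family of interior lines meeting a fixed $R_1$-line through $x$. None passes through $x$, so all pass through one point $z_x$ of that line. They sweep out a $3$-fold $\Lambda_x$ whose curves are proportional to $\Gamma$. Thus $\Lambda_x$ maps onto $Y$. The lines through $\f(x)$ then cover $Y$, so $Y=\bP^3$.

Suppose that $\Lambda_x$ moves with $x$. A one-parameter subfamily sweeps out a divisor disjoint from $F$, hence proportional to $H_2$. The class $N=L-H_1$ is trivial on the interior lines involved, and these all meet the curve of points $z_x$. So $N^2\cdot H_2\equiv0$. Since $H_2=aN+(a-1)H_1$, we obtain
\[
a^2N^4H_1=(a-1)^2N^2H_1^3=2(a-1)^2,
\]
which has no solution in integers.

So $\Lambda=\Lambda_x$ is constant. It meets a general $\f$-fiber in a single point, which is collinear with each of the at least eight points of $F$ in that fiber. Hence a general point of $\Lambda$ lies on a bisecant line of $F$. By Lemma~\ref{lem:bisec}, $\dim\psi(\Lambda)\leq1$. But $\psi$ is finite on $\Lambda$.
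\end{proof}

Three candidates, met below and in Section~\ref{sect:scroll}, are always blow-ups.

\begin{lemma}\label{lem:blow}
$X$ is not a complete intersection of any of the following kinds, with $H_1=H$ and $H_2=\xi$: of class $2\xi+H$ in $\bP_{\bP^3}(\cO(1)\oplus\cO^3)$; of classes $\xi+H,\,2\xi$ in $\bP_{\bP^3}(\cO(1)\oplus\cO^4)$; of classes $\xi+H,\,\xi+H$ in $\bP_{\bP^4}(\cO(1)\oplus\cO^3)$.
\end{lemma}
\begin{proof}
In each case $d_5>0$, so $\psi$ has a large fiber. It is a linear $\bP^3$ in a fiber of the ambient blow-down given by $|\xi|$. Its normal bundle in $X$ has total Chern class $(1-H)/(1+H)$. So $c_3\neq0$, which is absurd in rank two.
\end{proof}

\begin{theorem}
If $\f$ is a quadric bundle, then $X$ is of type {\rm A5--A9, B3, B4} or {\rm C1--C7}.
\end{theorem}
\begin{proof}
Put $\sE=\sE_0(-1)=\f_*H_2$, so that $X\in|2\xi+(2-k)H|$. We have $d_2=2\delta$ and $d_3=\delta(2r+k-6)>0$. If $d_3=1$, log-concavity gives $d_4=0$, and then $d_3=2\delta_2$, which is absurd. So $0\leq k\leq3$ on $\bP^3$, and $1\leq k\leq2$ on $\bQ^3$. Recall that a uniform bundle of type $(1,0,\dots,0)$ on $\bP^3$ is the sum of a trivial bundle and $\cO(1)$ or $T(-1)$ \cite[Proposition~IV.2.2]{Ell82}.

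\emph{Case $k=0$.} Here $\xi_0=X/2$ is nef. No ruled surface made of lines in the fibers of $\bP(\sE_0)$ has two sections of $\xi_0$-degree zero. Otherwise $\xi_0^2=0$ on it, and $X$ would cut it in a curve of $L$-degree zero.

If $\sE_0$ is ample on every line, then $\sE$ is trivial, and we have A5. Otherwise some section over a line has $\xi_0$-degree zero. As $-K_{\bP(\sE_0)}=4\xi_0$, it moves in a complete family of dimension at least three. The locus of this family misses $X$, so it is finite over $Y$. It maps onto $Y$, and by the previous paragraph it has degree one. It thus gives a quotient $\sE_0\to\cO$ on which the quadratic form vanishes nowhere. Hence $\sE_0=\cO\oplus\sE'$ orthogonally, and $X$ is a double cover of $\bP(\sE')$. By the previous paragraph again, $\sE'$ has type $(2,1,1)$ on every line. This gives B3 or B4.

\emph{Case $k=1$.} A section over a line with $\xi_0$-degree at most zero would lie in $X$. So $\sE$ is nef on all lines. On $\bQ^3$ it is therefore trivial \cite{AW01}, giving A6. On $\bP^3$ it is $T(-1)\oplus\cO$, giving A8, since Lemma~\ref{lem:blow} excludes $\cO(1)\oplus\cO^3$.

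\emph{Case $k=2$.} For $k\geq2$ the bundle $\sE$ is nef, because $2\xi=X+(k-2)H$ and $\xi|_X$ is nef. By \cite{PSW92a} (see also \cite{Ohn}), a nef bundle of rank four on $\bP^3$ with $c_1=2$ is one of
\begin{gather*}
\cO(2)\oplus\cO^3,\quad\cO(1)^2\oplus\cO^2,\quad(\Omega(2)\oplus\cO^2)/\cO,\\
\cO^5/\cO(-2),\quad\cO^6/\cO(-1)^2,\quad(\cO(1)\oplus\cO^4)/\cO(-1).
\end{gather*}
The first five give C1, C2, C3, A6 and A9, and Lemma~\ref{lem:blow} excludes the last. On $\bQ^3$ with $c_1=1$ the list is $\cO(1)\oplus\cO^3$, $\sS\oplus\cO^2$, $\cO^5/\cO(-1)$. This gives C6, C7 and A7.

\emph{Case $k=3$.} Now $\sE$ is nef on $\bP^3$ with $c_1=3$. The discriminant is not a square, which rules out the generic splitting types $(2,1,0,0)$ and $(3,0,0,0)$. So the generic type is $(1,1,1,0)$, and $H^0(\sE(-2))=0$. We compute
\[
d_4=15-2c_2,\qquad d_5=45-11c_2+2c_3,\qquad\chi(\sE(-1))=10+\tfrac12(c_3-5c_2).
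\]
In particular $d_4\neq0$. By Kodaira vanishing on $X$, the bundles $\sE$ and $\sE(-1)$ have no higher cohomology. Also $H^i(\sE(-2))=H^{5-i}(Y_2,-3H_2)^*$.

Suppose that $\psi$ is birational, with large fiber $F$. The polar form of $X$ restricts on $F\times_YF$ to a section of $\cO(-H)$, so it vanishes. The points of $F$ in a general fiber are therefore pairwise collinear. Two or more of them would single out a ruling, so $F$ is a section. Hence $\sE$ has a filtration with factors $\cO(1)$, $\sN(1)$, $\cO$, where $\sN(1)$ is the conormal bundle of $F$ and $c_1(\sN)=0$. Since $\sE(-2)$ has no cohomology, neither has $\sN(-1)$, and Riemann--Roch gives $c_2(\sN)=0$. Then $h^0(\sE(-1))=3$, so $\sN$ has a nonzero section. It vanishes nowhere, as $H^0(\sN(-1))=0$ and $c_2=0$. So $\sN$ is trivial, and we have C4.

Suppose that $\psi$ is a scroll. Then $d_5=0$ and $H^0(\sE(-1))=0$, so $c_2=c_3=5$. For $t=0,-1,-2,-3$ we get $\chi(\sE(t))=8,0,-1,1$. The only cohomology of $\sE(-2)$ is $h^1=1$. A nonzero class in $H^1(\sE(-3))$ would be killed by all linear forms vanishing at some point. It would give a section of $\sE(-2)$ on every plane through that point, against the generic splitting type. Also $H^3(\sE(-3))=H^0(\sE^*(-1))^*=0$. So the only cohomology of $\sE(-3)$ is $h^2=1$. Beilinson's spectral sequence now yields
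\[
0\to\Omega^2(2)\oplus\cO(-1)\to\cO^8\to\sE\to0,
\]
which is C5.
\end{proof}

\section{Scrolls: Bogomolov's inequality and the value of $a$}\label{sect:a}

In this section and the next, $\f$ is a scroll and $\psi$ is not a quadric bundle. The sheaf $\f_*L$ is reflexive of rank two with $c_1=rH$. Putting $s=ar-2$, we find
\[
d_1=a\delta,\qquad d_2=sd_1,
\]
so $s\geq1$. If $\psi$ is also a scroll, we put $s_2=ar_2-2$.

\begin{lemma}[Bogomolov's inequality]\label{lem:Bog}
If $s=1$, then $4d_3<3d_2$.
\end{lemma}
\begin{proof}
A subsheaf $\cO(m)\subset\f_*L$ with $2m\geq r$ has $am\geq2$. It gives a divisor $D\in|L-mH_1|$ with $aD\cdot H_1^3H_2=(2-am)d_1\leq0$. Then $\psi$ contracts the component of $D$ dominating $Y$ to a point, which is impossible. So $\f_*L$ is stable, and so is its restriction to a general complete intersection surface of large degree.

This surface is simply connected, by the Lefschetz theorem \cite{GM88} for the open set over which $\f$ is a $\bP^1$-bundle. So the restriction is not projectively flat, and Bogomolov's inequality is strict: $(2L-rH_1)^3H_1^2<0$. Since $a(2L-rH_1)=2H_2-H_1$, this reads $8d_3-6d_2<0$.
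\end{proof}

\begin{lemma}\label{lem:Lef}
Let $a\geq2$, and let $F$ be a large fiber of $\psi$. Then there is a $3$-fold $\Theta\subset\f^{-1}(\f(F))$ such that $\psi(\Theta)$ is a curve. In particular $\psi$ is not small.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bisec} it suffices to find a two-dimensional family of bisecant lines of $F$. Suppose there is none. Then the finite map $F\to G=\f(F)$ is bijective outside a subset of $G$ of dimension at most one.

Let $Y^0$ be the complement of the bad points and $Y'$ a general very ample divisor. Put $G'=G\cap Y'$, and let $F'\subset F$ be its preimage. Take a prime $p\mid a$, and consider cohomology with coefficients in $\bZ/p$:
\[
H^2(Y^0)\to H^2(Y')\to H^2(G')\to H^2(F').
\]
The first map is injective by \cite{GM88}. The second is injective because $Y'\setminus G'$ is a smooth affine $3$-fold. The third is injective because $F'\to G'$ is finite and bijective outside a finite set.

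The class $H$ is nonzero in $H^2(Y^0)$, because $H_1$ is primitive in $H^2(X,\bZ)$ and the bad fibers have codimension two. But its image in $H^2(F')$ is $aL=0$.

Finally, a small contraction of $X$ has only finitely many nontrivial fibers, by the Ionescu--Wi\'sniewski inequality.
\end{proof}

\begin{lemma}\label{lem:divisorial}
If $\psi$ is divisorial, then $s\geq2$ and $a^2\mid\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:both}, $\f$ is special. Let $D$ be the exceptional divisor, $m=D\cdot l_1>0$ and $c=-D\cdot l_2>0$. Then $aD=mH_2-cH_1$. Since $\dim\psi(D)\leq2$, we have $D\cdot H_2^3\equiv0$, so $md_4=cd_3$.

Let $F$ be a large fiber of $\psi$, chosen general if $\psi(D)$ is a curve. Over a suitable resolution of $F$, the $R_1$-lines meeting $F$ form a $\bP^1$-bundle $U$ with a section $\sigma$. It maps onto the divisor $T=\f^{-1}(\f(F))$. Put $M=-\sigma|_\sigma$ and $L_F=L|_\sigma$. On $U$ we have $H_1\equiv aL_F$ and $H_2\equiv a(\sigma+M)$. Since $(\sigma+M)^2\equiv M(\sigma+M)$ and $H_2$ is nef, $M$ is nef. As $T$ is proportional to $H_1$, we have $M^3:M^2L_F=d_4:d_3$. Hence $mM^3=cM^2L_F>0$.

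Write $D|_U=\nu\sigma+R$, with $R$ effective and not containing $\sigma$. Then $\nu\leq m$ and $R|_\sigma\equiv\nu M-cL_F$. Intersecting with $M^2$ gives $\nu\geq m$. So $\nu=m$, and $R$ is vertical. Thus $T\cap D$ is the union of $F$ and of $R_1$-lines contained in $D$.

A general fiber of $\psi|_D$ meets $T$, so it meets such a line. At that point $\f|_D$ is not \'etale. So the Jacobian of $\f|_D$, a section of $K_D-\f^*K_Y$, vanishes somewhere on this fiber but not on a whole component of it. Its degree on $l_2$ is $s-c$. Hence $s>c\geq1$.

If $\psi(D)$ is a surface, then $c=1$ by Theorem~\ref{thm:local}. If it is a curve, then $\f|_D$ is \'etale at a general point of $F$, so $m=\nu=1$. Finally, substituting $H_1=aL-H_2$ and using $D\cdot H_2^3\equiv0$, we see that $a^2$ divides $D\cdot H_1^4=m\delta$ and $D\cdot H_1^3H_2=(ms-c)\delta$. Since $\gcd(m,c)=1$, it divides $\delta$.
\end{proof}

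\begin{proposition}
We have $a=1$.
\end{proposition}
\begin{proof}
Suppose $a\geq2$.

\emph{Step 1: we may assume that $\f$ is special.} Otherwise $\f$ and $\psi$ have large fibers $F_1$ and $F$. Take $\Theta$ as in Lemma~\ref{lem:Lef}. By Lemma~\ref{lem:both}, $\psi$ is a scroll, and the curve $\psi(\Theta)$ meets the ample divisor $\psi(F_1)$ at a point that is not bad. The fiber over this point is a plane contained in $\Theta$. So $F_1$ meets $\Theta$, and $\f(F)$ contains the bad point $\f(F_1)$. This contradicts Lemma~\ref{lem:both}, with the contractions exchanged.

\emph{Step 2: minimal sections.} By Lemmas~\ref{lem:target}, \ref{lem:Lef} and~\ref{lem:divisorial}, $Y$ is neither $\bP^4$ nor $\bQ^4$. So $l_Y\leq3$. A general free curve of anticanonical degree $l_Y$ misses $B$, and on it $\f_*L$ is $\cO(1)\oplus\cO(l_Y-1)$. The minimal sections belong to a family $V$ of lines whose locus dominates $Y$. If $l_Y=2$, this locus is $X$.

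\emph{Step 3: $[V]\notin R_2$.} Otherwise $ar=l_Y$, so $s=1$, $a=3$ and $r=1$. By Lemmas~\ref{lem:Lef} and~\ref{lem:divisorial}, $\psi$ is of fiber type. By \eqref{eq:roots} and the symmetry of $h_1$, the polynomial $h_2$ vanishes at $-1/3$ and $-2/3$. Its roots are symmetric about $-r_2/2$.

If $\dim Y_2=3$, then $h_2=\frac12(2t+1)(3t+1)(3t+2)$ and $\delta_2=54$. But a plane of $\f$ pushes forward to a divisor of degree $9$, and this degree must be a multiple of $\delta_2$. If $\dim Y_2=4$ and $r_2\geq2$, then $\delta_2=972/((3r_2-1)(3r_2-2))$ is not an integer. So $\psi$ is a scroll with $s_2=1$. Lemma~\ref{lem:Bog} then gives both $4d_3<3d_2$ and $4d_2<3d_3$, which is absurd.

\emph{Step 4: conclusion.} Thus $V$ is interior. By Lemma~\ref{lem:interior}, $\Loc(V)$ is a divisor and $l_Y=3$. We claim that $\Loc(V)\cdot R_2=0$. If $\psi$ has a large fiber, this follows from the same lemma. Otherwise $\psi$ is a special scroll too, and by symmetry $l_{Y_2}=3$. Since $r_i\leq2$ by Lemma~\ref{lem:target}, we get $r_1=r_2=1$ and $H_2\cdot V=a-3>0$. With $w=t(t+1)$, the root $-1/a$ forces
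\[
h_i(t)=\Bigl(1+\frac{a^2w}{a-1}\Bigr)\Bigl(1+\frac{(a-1)\delta_iw}{24a^2}\Bigr).
\]
The last equation of \eqref{eq:roots} becomes
\[
\delta_1+\delta_2=\frac{24a^4}{(a-1)(a-2)} .
\]
So $a-1$ divides $24$ and $a-2$ divides $384$, whence $a\leq5$. The images of the lines of $V$ in $Y_2$ have anticanonical degree at most two, so they do not cover $Y_2$. This proves the claim.

Hence $\Loc(V)$ is the pull-back of an ample divisor on $Y_2$. By Lemma~\ref{lem:Lef} or Theorem~\ref{thm:local}, the fibers of $\psi$ over some curve have dimension at least two. So $\Loc(V)$ contains one of them, against Lemma~\ref{lem:interior}.
\end{proof}

\section{Case: $\f$ is a scroll}\label{sect:scroll}

Now $L=H_1+H_2$ and $r=s+2\geq3$. Put $\sF=\f_*H_2$, and let $B\subset Y$ be the curve over which the fibers are planes. The powers of $H_2$ push forward to the Segre classes of $\sF$. This gives
\begin{equation}\label{eq:chern}
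c_1(\sF)=sH,\qquad c_2(\sF)H^2=s^2\delta-d_3,\qquad\deg B=c_3(\sF)H=s^3\delta-2sd_3+d_4 .
\end{equation}

If $\dim Y_2=3$, then $\psi$ has a large fiber and $\f$ is special. By \eqref{eq:roots}, $r_2\geq3$. The image of a plane of $\f$ is a divisor of degree one, so $Y_2=\bP^3$. If $\dim Y_2=4$, Lemma~\ref{lem:target} gives
\begin{equation}\label{eq:pairs}
(d_3,d_4)=(3,1),\quad(4,2),\quad\text{or }(\delta_2,\delta_2)\text{ with }\delta_2\leq5 .
\end{equation}

\begin{lemma}
If $s=1$, then $\psi$ is a scroll onto $\bP^4$.
\end{lemma}
\begin{proof}
We have $d_2=\delta\leq5$, and $4d_3<3\delta$ by Lemma~\ref{lem:Bog}. Log-concavity gives $d_4\leq1$. If $d_4=1$, it also gives $d_3\geq2$ and $d_5=0$, and we conclude by \eqref{eq:pairs}.

If $d_4=0$, then $Y_2=\bP^3$. The dual $\sG$ of the kernel of $\cO^4\to\sF$ is a generically generated bundle of rank two, with $c_1=H$ and $c_2H^2=d_3=2$. The fibers of $\psi$ are zero loci of sections of $\sG$, so the large fiber yields a nonzero section of $\sG(-1)$. Its exterior product with a suitable section of $\sG$ is a nonzero constant. So $c_2(\sG)=0$, a contradiction.
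\end{proof}

We may therefore assume that $Y$ is $\bP^4$ ($s=3$) or a quadric ($s=2$). A general hyperplane section $Y'$ is $\bP^3$ or $\bQ^3$, and it avoids the bad points. Put $\sF'=\sF|_{Y'}$ and $X'=\f^{-1}(Y')=\bP(\sF')$. We determine $\sF'$ and then return to $Y$.

\begin{lemma}[Lifting]\label{lem:lift}
Suppose that $\sF'$ has a resolution $0\to\sA\to\sB\to\sF'\to0$ by sums of line bundles, where $\sB$ has rank at most four or $(\sA,\sB)=(\cO(-1)^3,\cO^5)$. Then $\sF$ has a resolution of the same shape, $X=\bP(\sF)$, and $Y$ is smooth.
\end{lemma}
\begin{proof}
We have $H^1_*(\sF')=0$, hence $H^1_*(\sF)=0$ because $\sF$ is reflexive. So $H^0_*(\sF')$ is the quotient of $H^0_*(\sF)$ by a linear form, and the free resolution lifts. Thus $\bP(\sF)$ is cut out in $\bP_Y(\sB)$ by $\operatorname{rank}\sA$ equations.

Its fibers over the bad points have dimension at most three. This is clear if $\sB$ has rank at most four. In the other case $(d_3,d_4)=(3,1)$, so $Y_2=\bP^4$, and $X$ maps onto the irreducible scheme $\bP(\sF)$. So $\bP(\sF)$ is a normal complete intersection. It agrees with $X$ in codimension one, compatibly with the relatively ample classes. Hence it equals $X$, and then $Y$ must be smooth.
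\end{proof}

\begin{lemma}\label{lem:gg}
We have $H^i(\sF'(t))=0$ for $i>0$ and $t\geq-1$. The sheaf $\sF'$ is globally generated and not locally free.
\end{lemma}
\begin{proof}
Kodaira vanishing on $X$ gives $H^i(\sF(t))=0$ for $i>0$ and $t\geq-1$. Moreover $H^i(\sF(-2))=H^{5-i}(Y_2,-3H_2)^*$ vanishes for $i\geq2$. The first claim follows.

Global generation is clear if $Y_2=\bP^3$. Otherwise $d_3^2\geq d_2d_4\geq3$. Let $X''\subset X'$ be the preimage of a general hyperplane section through a given point of $Y'$. By Theorem~\ref{thm:local}(3), $X''$ has at most one node. We have $-K_{X''}=2H_2$ and $H_2^3\cdot X''=d_3\geq2$. The anticanonical model of $X''$ is a canonical Gorenstein del Pezzo $3$-fold of degree at least two, so $|H_2|$ is free on $X''$ \cite{Shi89}. Sections extend to $X'$ since $H^1(\sF'(-1))=0$.

If $\psi$ is a scroll, then $\deg B>0$ by \eqref{eq:chern} and \eqref{eq:pairs}. Otherwise $\psi$ has a large fiber, so $\sF'$ has a trivial quotient on a surface. If $\sF'$ were locally free, this would give $c_2(\sF')=0$, and hence $\sF'=\cO\oplus\cO(s)$. Then $X$ would be ruled, by Lemma~\ref{lem:lift}.
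\end{proof}

Let $\sK$ be the kernel of $H^0(\sF')\otimes\cO\to\sF'$. It is a vector bundle. Its dual $\sG$ is generated by global sections outside a finite set, so it is nef. We have $c_1(\sG)=s$, $c_2(\sG)H=d_3$ and $c_3(\sG)=d_4$. The top Segre number of $\sG$ is $\deg B>0$, so Kawamata--Viehweg vanishing on $\bP(\sG)$ gives
\begin{equation}\label{eq:KV}
H^i(\sG(-1))=0\qquad(i>0).
\end{equation}
The fibers of $|H_2|$ on $X'$ are zero loci of nonzero sections of $\sG$. Hence
\begin{equation}\label{eq:crit}
H^0(\sG(-1))=0\ \Longrightarrow\ \psi\text{ is a special scroll.}
\end{equation}

\begin{lemma}
If $H^0(\sF'(1-s))\neq0$, then $X$ is of type {\rm C9} or {\rm C11}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gg}, a section gives a sequence $0\to\cO(s-1)\to\sF'\to I_S(1)\to0$, where $S$ is a curve cut out by linear forms. If $S$ is a line in $\bP^3$ or a conic in $\bQ^3$, then $\sF'=(\cO(s-1)\oplus\cO^2)/\cO(-1)$, and Lemma~\ref{lem:lift} applies.

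If $S$ is a line in $\bQ^3$, then $d_2=4$ and $d_3=5$. The projection from $S$ contracts no surface to a point, so $\psi$ has no large fiber. By \eqref{eq:pairs}, $\psi$ is a scroll with $s_2=1$. Lemma~\ref{lem:Bog} then gives $16<15$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $H^0(\sF'(1-s))=0$. On $\bQ^3$, the bundle $\sG$ is a sum of copies of $\cO(1)$ and $\sS$. On $\bP^3$, it is a sum of copies of $\cO(1)$, $\cO(2)$, $T(-1)$ and $\Omega(2)$.
\end{lemma}
\begin{proof}
On $\bQ^3$, neither $\sK$ nor $\sK(-1)$ has cohomology. By duality the same holds for $\sG(-3)$ and $\sG(-2)$. Kapranov's exceptional collection $\sS(-1),\cO,\cO(1),\cO(2)$ \cite{Kap88} and \eqref{eq:KV} give an exact sequence
\[
0\to\sS(-1)^u\to\cO^v\to\sG(-1)\to\sS(-1)^w\to0,\qquad v-u+w=2 .
\]
The image of $\cO^v$ is a bundle of rank at most $2-u$ with $c_1=u$. If $u>0$, it must be $\cO(1)$, generated by three sections, which is impossible. So $u=0$, and the sequence splits.

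On $\bP^3$, duality shows that $\sG(-4)$ has no cohomology, that $\sG(-3)$ has only $h^2=\nu$, and that $\sG(-2)$ has only $h^0=\beta$ and $h^1=\alpha$. By \eqref{eq:KV} and Beilinson's spectral sequence, $\sG(-1)$ has a filtration whose factors are a subbundle $\sC=\cO^\gamma/\Omega(1)^\beta$, then $\Omega(1)^\alpha$, then $\Omega^2(2)^\nu$. It splits, since there are no higher extensions among the bundles $\Omega^j(j)$.

Every map $\Omega(1)\to\cO$ extends to the middle term of the Euler sequence. So $\sC=\cO^q\oplus(\cO(1)^\beta/\cO^p)$ for some $p$ and $q$. If $p>0$, local freeness requires $\beta-p\geq3$, against $c_1(\sG)=3$.
\end{proof}

\begin{theorem}
If $\f$ is a scroll, then $X$ is of one of the types of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
We may assume that $\sG$ is as in Lemma~\ref{lem:G}. Suppose first that it has no summand $\sS$ or $\Omega(2)$. On $\bQ^3$, we have $\sG=\cO(1)^2$, and Lemma~\ref{lem:lift} gives A9. On $\bP^3$, write $\sK=\Omega(1)^\nu\oplus\sA$ with $\sA$ split. The Euler sequence gives
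\[
0\to\cO^p\oplus\sA\to\cO(1)^\nu\oplus\cO^q\to\sF'\to0,
\]
where $\cO^p$ maps into $\cO(1)^\nu$. Since $\sF'$ is locally free outside a finite set, either $p=0$ or $(\nu,p)=(3,1)$. In the second case $H_2$ would be ample, by Lemma~\ref{lem:lift}. So $\sF'$ is one of
\begin{gather*}
\cO^4/(\cO(-1)\oplus\cO(-2)),\quad\cO^5/\cO(-1)^3,\quad(\cO(1)\oplus\cO^2)/\cO(-2),\\
(\cO(1)^2\oplus\cO)/\cO(-1),\quad(\cO(1)\oplus\cO^3)/\cO(-1)^2 .
\end{gather*}
By Lemma~\ref{lem:lift} the first four give A8, A10, C8 and C10. Lemma~\ref{lem:blow} excludes the last. Four cases remain:
\[
\begin{array}{c|cccc}
&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\\hline
\sG&\Omega(2)\oplus T(-1)&\sS^2&\sS\oplus\cO(1)&\Omega(2)\oplus\cO(1)\\
(d_1,\dots,d_4)&(1,3,5,5)&(2,4,4,2)&(2,4,3,1)&(1,3,4,2)
\end{array}
\]
In case (i), $\psi$ is a special scroll by \eqref{eq:crit}. Formula \eqref{eq:chern}, applied to $\psi$, shows that it has no planes. So $X$ is ruled, which is excluded.

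In case (ii), $\psi$ is a special scroll onto $\bQ^4$. In case (iii), log-concavity gives $d_5=0$, so $\psi$ is a scroll onto $\bP^4$. Exchanging two scrolls reverses $(d_1,\dots,d_4)$. So it suffices to treat (ii) and (iii) when $\f$ is special, and (iv) when $\psi$ has a large fiber.

\emph{Cases {\rm(ii)} and {\rm(iii)}, with $\f$ special.} Here $Y=\bQ^4$ and $|H_2|$ is free. The kernel of $H^0(\sF)\otimes\cO\to\sF$ is a vector bundle extending $\sK$. Like $\sK$, it has no intermediate cohomology. By \cite{Kno87} it is a sum of line bundles and twisted spinor bundles, so its dual is $\sS_\pm\oplus\sS_\pm$ or $\sS_\pm\oplus\cO(1)$. In the first case $c_4=d_5=0$, so the two signs differ, and $X=\bP(\sF)$ is of type D2. In the second case $X$ is the zero locus of a section of $(\sS_\pm\oplus\cO(1))\boxtimes\cO(1)$ on $\bQ^4\times\bP^4$. Writing $\bQ^4$ as $\{\Pf P=0\}$, we get D1.

\emph{Case {\rm(iv)}, with a large fiber $F$ of $\psi$.} We have $H^1(\sF'(t))=0$ for $t\neq-2$, and $H^0(\sF'(-1))=0$. Together with Kodaira vanishing, this gives $H^1_*(\sF)=0$. So the resolution of $\sF'$ lifts to
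\[
0\to\cO(-2)\to\cO(-1)^5\to\cO^6\to\sF\to0 .
\]
The entries of the first map span a space of dimension four or five. In the second case the kernel of $\cO^6\to\sF$ is dual to $\Omega_{\bP^4}(2)$. No nonzero section of $\Omega_{\bP^4}(2)$ vanishes on a divisor, so $F$ could not exist. Hence we may take the entries to be $x_1,\dots,x_4,0$. Then $\bP(\sF)\subset\bP^4\times\bP^5$ has equations $Px=0$, $b=0$ as in D1.

The form $\Pf P$ is nonzero, since three sections cannot generate $\Omega_{\bP^3}(2)$ outside a finite set. So $|H_2|$, which is free outside the bad fibers of $\f$, maps $X$ dominantly to the quadric $\{\Pf P=0\}$. Let $y$ be the image of $F$. Then $\f(F)$ is the hyperplane $b(\cdot,y)=0$. By Lemma~\ref{lem:both} it contains no bad point, so $b(v,\cdot)\neq0$ for each bad point $v$. A general fiber of $|H_2|$ is therefore a complete curve avoiding the bad fibers. Thus $\psi$ is a scroll onto a quadric, and $|H_2|$ is free.

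Let $W$ be the scheme $\{Px=0,\ \Pf P=0,\ b=0\}$. The finite map $X\to W$ is an isomorphism away from the bad points, and the fibers of $W$ over these points have dimension at most three. The equations $Px$ and $\Pf P$ are the Pfaffians of a skew $5\times5$ matrix, so $W$ is Cohen--Macaulay. Hence $W$ is normal and $X=W$. This is D1.
\end{proof}

\section{Case: $\rho_X\geq3$}\label{sect:three}

\begin{lemma}
If $\rho_X\geq3$, then no elementary contraction has a large fiber, and $\rho_X=3$.
\end{lemma}
\begin{proof}
Let $R$ be a ray with a large fiber $F$, chosen birational if possible. By Theorem~\ref{thm:cone} there is another ray $R'$ of fiber type. Its target has dimension at least three, so $R'$-lines cover $X$. By Lemma~\ref{lem:locus}, such lines through $F$ sweep out a prime divisor $T\supset F$ whose curves lie in the span of $R$ and $R'$.

Let $R''$ be a third ray. It is birational by \eqref{eq:div}. Since it has a large fiber, $T\cdot R''=0$, and $T$ misses its exceptional locus. By the choice of $R$ and Theorem~\ref{thm:cone}, $\rho_X=3$, and $R$ and $R''$ have exceptional divisors $D$ and $D''$. From $T\cap D''=\emptyset$ we get $D''\cdot R'=0$, and by symmetry $D\cdot R'=0$. Hence $T=D$. This divisor is positive on no ray, which is absurd.

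So all rays are of fiber type, and $X$ is covered by the lines of each. Start from a surface in a fiber, and apply Lemma~\ref{lem:locus} with two further rays. We get a subset of dimension at least four whose curves lie in the span of three rays. By \eqref{eq:div} there is no fourth ray.
\end{proof}

\begin{theorem}
If $\rho_X\geq3$, then $X$ is of type {\rm A11} or {\rm A12}.
\end{theorem}
\begin{proof}
Let $\f_i\colon X\to Y_i$ contract $R_i$, and let $g_i\colon X\to Z_i$ contract the opposite face. Let $A_i$ be the ample generator of $\Pic Z_i$. Then $2\leq\dim Z_i\leq3$.

Suppose $\dim Z_1=3$. Then $\f_2$ and $\f_3$ are scrolls. Let $E$ be a component of the union of the planes of $\f_3$. The $R_2$-lines meeting one such plane sweep out a $3$-fold in a fiber of $g_1$. If $g_1(E)$ were a curve, these $3$-folds would form a divisor over it, against Lemma~\ref{lem:target}. So $g_1(E)$ is a point. Since $E$ is not contracted to a point by both $g_1$ and $g_2$, we get $\dim Z_2=2$, and likewise $\dim Z_3=2$.

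By Lemma~\ref{lem:target} we may thus assume that $Z_2=Z_3=\bP^2$ and $A_2\cdot l_2=A_3\cdot l_3=1$. It follows that $L=A_1+A_2+A_3$.

A general fiber of $g_2$ or $g_3$ is a del Pezzo $3$-fold with two contractions of fiber type. So it is $(\bP^1)^3$ or $\bP(T_{\bP^2})$, of degree six. If $\f_1$ were a quadric bundle, it would be smooth along these fibers. Its discriminant would be trivial on the images of $l_2$ and $l_3$, hence empty. This is impossible, as in Section~\ref{sect:quadric}. The same argument applies to $\f_2$ and $\f_3$ when $\dim Z_1=2$. So all $\f_i$ are scrolls.

Hence the numbers $A_1A_2^2A_3^2$, $A_1^2A_2A_3^2$ and $A_1^2A_2^2A_3$ are positive. Since $L^3A_2^2=L^3A_3^2=6$, they all equal one. In particular $Y_1=\bP^2\times\bP^2$.

If $\dim Z_1=2$, then $X$ maps finitely and birationally onto a divisor of degree $(1,1,1)$ in $(\bP^2)^3$.

Let $\dim Z_1=3$. We have $\chi(-A_1)=0$ and $\chi(-2A_1)=-\chi(-2A_2-2A_3)=0$. A plane of $\f_1$ maps onto a divisor of degree one in $Z_1$, so $Z_1=\bP^3$ by Lemma~\ref{lem:target}. The general fiber of $g_1$ is a quadric surface, whence $A_1^3A_2A_3=1$. Therefore $Y_2$ and $Y_3$ map onto divisors of degree $(1,1)$ in $\bP^3\times\bP^2$. Comparing degrees, we see that $X$ maps finitely and birationally onto the complete intersection of their preimages in $\bP^3\times(\bP^2)^2$.

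In both cases $K_X$ is the pull-back of the dualizing sheaf of the image. So the conductor is trivial, and the map is an isomorphism.
\end{proof}

\section{Existence}\label{sect:exist}

It remains to find in each type a manifold as in Setting~\ref{set}. For all types except C3, C4 and C5, take a general member; for D1 use the description on $\bQ^4\times\bP^4$. It is smooth by Bertini's theorem. The three exceptions are as follows.
\begin{itemize}
\item For C3, take $\sE=\Omega(2)\oplus\cO$ and a general $X$ containing the section $\bP(\cO)$. It is smooth along this section, because a general section of $\Omega(2)$ vanishes nowhere.
\item For C4, take the smooth divisor $zx_1+u_0x_2^2+u_1x_2x_3+u_2x_3^2=0$. Here $u_i$ are coordinates on $\bP^3$, and $x_i$, $z$ correspond to the summands of $\cO(1)^3\oplus\cO$.
\item For C5, take the zero locus of a general section of $\mathcal U^*\boxtimes\cO(1)$ on $V_5\times\bP^3$, where $\mathcal U$ is the tautological subbundle on $V_5\subset\operatorname{Gr}(2,5)$. It is a scroll over $V_5$ with planes over a line, and $L^5=95$. Once the assumptions are checked, the classification shows that its type is C5.
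\end{itemize}

In every case adjunction gives $-K_X=2L$ with $L$ ample. One projection of $X$ is either a quadric bundle with nonempty reduced discriminant, or a $\bP^1$-bundle outside a subset of codimension two in $X$. So $X$ contains lines and has index two. Its Picard number is three for A11 and A12, and two otherwise.

Birational contractions occur for B4, C1, C2, C4, C6 and C8--C11. Each has a large fiber, over the projectivization of the trivial summand. The scrolls of C3 and C7 have large fibers for the same reason. For the other scrolls with $\rho_X=2$ we have $\deg B>0$, by \eqref{eq:chern} or, for A1--A4, because $B$ is cut out by three ample divisors. For A11 and A12 the equations show that each of the three scrolls has planes. So these manifolds are neither ruled nor blow-ups along smooth surfaces. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
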